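\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\oMgn}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\DR}{\mathsf{DR}}
\newcommand{\bd}{\partial^0}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{note}{Note}

\begin{document}
\title{Topological recursion relations below degree $g$}
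\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clader, Janda, Wang and Zakharov showed that every monomial of degree $g$ in the $\psi$-classes on $\oMgn$ is a combination of boundary classes without $\kappa$-classes. For every $g\geq4$ we construct such a topological recursion relation for an explicit $\psi$-polynomial of degree $g-1$, and we show that this is impossible for $g\leq3$. We also extend their theorem to monomials involving the classes $\kappa_d$ with $d\geq g-1$, which is the optimal range, and we prove that the relation for $\psi_1^g$ can be chosen with no $\psi_1$ in its boundary terms.
\end{abstract}

\maketitle

\section{Introduction}

The tautological ring $R^*(\oMgn)\subseteq A^*(\oMgn)$ is spanned by {\it basic classes}, which are pushforwards from the strata of monomials in the cotangent classes $\psi_i$ and the classes $\kappa_d=\pi_*(\psi_{n+1}^{d+1})$, $d\geq1$. A class is {\it $\kappa$-free} if it is a linear combination of basic classes in which no $\kappa_d$ occurs. A {\it topological recursion relation}, or TRR, for a class $\alpha$ is an expression of $\alpha$ as such a combination in which every term is supported on the boundary.

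Clader, Janda, Wang and Zakharov \cite{CJWZ} proved that every $\psi$-monomial of degree at least $\max(g,1)$ has a TRR. No $\psi$-monomial of smaller degree has one, and to our knowledge no TRR has been found for any nonzero $\psi$-polynomial of degree less than $g$. Our main theorem determines exactly when such relations exist. Set
\[
B_m(z)=\sum_{k\geq0}\frac{z^k}{2^kk!}\prod_{i=1}^k\bigl(m^2-(2i-1)^2\bigr),
\]
and let $P_g(\psi_1,\psi_2)$ be the part of degree $g-1$ of
\[
B_2(\psi_1)B_4(\psi_2)-B_4(\psi_1)B_2(\psi_2).
\]

\begin{theorem}\label{thm:main}
For all $g\geq4$ and $n\geq2$, the polynomial $P_g$ of degree $g-1$ is nonzero and has a TRR on $\oMgn$. If $g\leq3$ or $n\leq1$, then no nonzero $\psi$-polynomial of degree less than $g$ has a TRR on $\oMgn$.
\end{theorem}

Up to scalars, $P_4$ and $P_5$ are
\[
7\psi_1^3-9\psi_1^2\psi_2+9\psi_1\psi_2^2-7\psi_2^3
\qquad\text{and}\qquad
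3\psi_1^4-2\psi_1^3\psi_2+2\psi_1\psi_2^3-3\psi_2^4 .
\]
The proof rests on two further strengthenings of the theorem of \cite{CJWZ}. The first enlarges the set of monomials to which it applies.

\begin{theorem}\label{thm:kappa}
Let $n\geq1$. The class $\kappa_d$ on $\oMgn$ is $\kappa$-free if and only if $d\geq g-1$. Every monomial of degree $\ell\geq\max(g,1)$ in the $\psi$- and $\kappa$-classes that involves none of $\kappa_1,\dots,\kappa_{g-2}$ has a TRR. If $n\geq2\ell$, no other monomial of degree $\ell$ has one.
\end{theorem}

The second restricts the boundary terms.

\begin{theorem}\label{thm:psi}
For all $g,n\geq1$, there is a TRR for $\psi_1^g$ on $\oMgn$ in which no boundary term involves $\psi_1$. If $n\geq2$, the same holds for $\psi_1^d$ for every $d\geq g$.
\end{theorem}

These results continue a line of vanishing theorems. Looijenga \cite{Loo} and Ionel \cite{Ionel} showed that tautological classes of degree at least $g$ vanish on $\M_{g,n}$, and Faber--Pandharipande \cite{FP} showed that the resulting boundary classes are tautological. For $\psi$-monomials, the $\kappa$-classes were removed from the boundary terms in \cite{CJWZ}. This also follows from work of Kramer--Labib--Lewanski--Shadrin \cite{KLLS}, and Janda--Wang \cite{JW} have since computed some coefficients of these degree-$g$ relations. Ionel expected certain $\psi$-polynomials of lower degree to vanish on $\M_{g,n}$, and Buryak--Shadrin--Zvonkine \cite{BSZ} determined those of degree $g-1$. Such vanishing does not imply a TRR: the polynomial $5\psi_1^2-6\psi_1\psi_2+5\psi_2^2$ vanishes on $\M_{3,2}$, but it has no TRR by Theorem~\ref{thm:main}.

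Relations of the shape in Theorem~\ref{thm:psi} are the ones that lower a descendent in Gromov--Witten theory by a fixed amount, expressing $\tau_{k+d}(\gamma)$ through correlators in which $\gamma$ enters only as $\tau_k(\gamma)$. Eguchi--Xiong \cite{EX} found them for $d=3g-1$, and Liu--Pandharipande \cite{LP} for $d\geq2g$. The value $d=g$ is optimal, since $\psi_1^{g-1}\neq0$ on $\M_{g,n}$.

As in \cite{CJWZ}, we multiply Pixton's formula by $\psi$-classes at auxiliary points and then forget those points. We encode the weights by functions of one variable, as in the theory of the double ramification hierarchy \cite{BR}. The idea of choosing the parameters so that all $\kappa$-classes cancel appears, for the $r$-spin relations, in \cite{KLLS}. The new observation is that two different choices, a parabola and a hyperbola, have this property and give the same class in degree $g$. We compare them, and then use the splitting formula of \cite{BSSZ,CSS}.

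\begin{note}
We do not determine the least degree of a $\psi$-polynomial with a TRR in general. Proposition~\ref{prop:lower} shows that it exceeds $(2g-n)/3$, and that it exceeds $2g/3$ when $n=2$. On $\oM_{g,2}$ it therefore equals $g-1$ for $g=4,5,6$. We do not know whether it can be smaller than $g-1$ for larger $g$.
\end{note}

\subsection{Plan of the paper}
Section~\ref{sec:prelim} collects the facts that we need about tautological classes and Pixton's formula. In Section~\ref{sec:results} we construct a family of $\kappa$-free classes, derive a recursion for it, and prove Theorems~\ref{thm:psi}, \ref{thm:kappa} and~\ref{thm:main}, in that order.

\section{Tautological classes and the double ramification cycle}\label{sec:prelim}

We use Chow rings with complex coefficients. All of our assertions are linear, so they then hold over $\QQ$.

\subsection{Classes without \texorpdfstring{$\kappa$}{kappa}'s}

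For a stable graph $\Gamma$, let $\xi_\Gamma\colon\prod_v\oM_{g(v),n(v)}\to\oMgn$ be the gluing map. Let $R_0$ be the space of $\kappa$-free classes, and let $\bd\subseteq R_0$ be spanned by the basic classes without $\kappa$'s whose graph has an edge. Thus $\alpha$ has a TRR exactly when $\alpha\in\bd$. We write $\equiv$ for congruence modulo $\bd$.

By the excess intersection formula \cite[Appendix A]{GP}, $R_0$ is a ring and $\bd$ is an ideal in it. Under a gluing map, an element of $R_0$ pulls back to a sum of products of $\kappa$-free basic classes. For an element of $\bd$, each of these products contains an additional edge or a $\psi$-class at a glued point. Forgetful pullback preserves $\bd$, and it preserves $\psi$-polynomials modulo $\bd$.

A class is {\it $\psi_i$-free} if it is a combination of basic classes that involve neither $\psi_i$ nor any $\kappa$-class. By the string equation, forgetting the marking $i$ sends $\psi_i$-free classes to $R_0$.

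For $g\geq2$, the class $\lambda_g\lambda_{g-1}$ vanishes on all strata without a vertex of genus $g$. Faber's intersection formula states that
\begin{equation}\label{eq:faber}
\langle k_1,\dots,k_n\rangle:=\int_{\oMgn}\lambda_g\lambda_{g-1}\prod_i\psi_i^{k_i}=c_g\,\frac{(2g-3+n)!}{\prod_i(2k_i-1)!!},\qquad c_g\neq0,
\end{equation}
if $\sum k_i=g-2+n$ and at most one $k_i$ is zero; see \cite[Section 2]{BSZ}.

\subsection{Pixton's formula}

Let $a_1+\dots+a_n=0$. A {\it weighting modulo $r$} of $\Gamma$ assigns a number $w(h)\in\{0,\dots,r-1\}$ to each half-edge so that, modulo $r$, the $i$th leg has weight $a_i$ and the weights sum to zero on each edge and at each vertex. For any polynomial $Q$, the sum
\begin{equation}\label{eq:weights}
r^{-h^1(\Gamma)}\sum_wQ(w)
\end{equation}
is a polynomial in $r$ for large $r$ \cite[Appendix]{JPPZ}. Its constant term is a polynomial of degree at most $\deg Q$ in the sums of the $a_i$ at the vertices \cite{Pix,Spe}.

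Put $E(\alpha,z)=(1-e^{\alpha z})/z$. Let $C_\Gamma$ be the constant term of \eqref{eq:weights} when $Q$ is the product over the edges of $E(-w(h)w(h')/2,\psi_h+\psi_{h'})$. Pixton's class is
\[
\D(a)=\sum_\Gamma\frac1{\#\Aut(\Gamma)}\,\xi_{\Gamma*}\Bigl(C_\Gamma\prod_ie^{a_i^2\psi_i/2}\Bigr).
\]
A separating edge with total weight $b$ on one side contributes the factor $E(b^2/2,\psi_h+\psi_{h'})$ to $C_\Gamma$. The part of $\D$ of codimension $g$ is the double ramification cycle \cite{JPPZ}, and the parts of higher codimension vanish \cite{CJ}.

We only use the terms of top degree in $a$. Let $D^d$ be the part of $\D$ of codimension $d$ and of degree $2d$ in $a$, and put $D=\sum_dD^d$ and $\DR_g=D^g$. Then $D$ is a graph sum of the same shape as $\D$, with the same factors at legs and separating edges, and $D^d=0$ for $d>g$. The class $\DR_g$ inherits two standard properties of the double ramification cycle. First, $\DR_g(a,0)=\pi^*\DR_g(a)$. Second, its restriction to a divisor of curves with a rational tail is $\DR_g\otimes1$, where the node receives the total weight of the tail.

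\subsection{Pushforward and splitting properties}

The following divisibility is known (compare \cite{BSZ,Pix}), and we include a short proof.

\begin{lemma}\label{lem:div}
If $\pi$ forgets the last point, then $\pi_*\D(a_1,\dots,a_n,b)$ is divisible by $b^2$.
\end{lemma}

\begin{proof}
We may ignore the factor $e^{b^2\psi_{n+1}/2}$. Fix a stable graph with $n$ legs. The new leg can be placed on a trivalent rational vertex inserted in a leg or an edge. It can also be placed at an old vertex, where the string equation gives one term for each half-edge.

The two terms belonging to the leg $i$ replace its factor by $(e^{a_i^2\psi_i/2}-e^{(a_i+b)^2\psi_i/2})/\psi_i$. Modulo $b^2$ this multiplies the factor by $-a_ib$, and $\sum_i(-a_ib)=b^2$.

The three terms belonging to an edge replace its factor by
\[
E(\alpha,\psi)E(\beta,\psi')+\frac{E(\beta,\psi+\psi')-E(\beta,\psi')}{\psi}+\frac{E(\alpha,\psi+\psi')-E(\alpha,\psi)}{\psi'}.
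\]
Here $\alpha=-w(r-w)/2$ and $\beta=-w'(r-w')/2$, where $w$ and $w'=(w+b)\bmod r$ are the weights on the two parts of the subdivided edge. This expression and its $\beta$-derivative vanish at $\beta=\alpha$, so it is divisible by $(w'-w)^2$. That settles the case of a separating edge. For a nonseparating edge, take $b>0$. Then $(w'-w)^2=b^2$ unless $w=r-j$ with $1\leq j\leq b$, in which case $(w'-w)^2=b^2+r(r-2b)$. Apply the polynomiality of \eqref{eq:weights} to the subdivided graph and to the graph with the edge cut. It shows that the constant term is a multiple of $b^2$ plus $-2b\sum_{j=1}^bQ_1(j,a)$ for some polynomial $Q_1$, and the latter is also divisible by $b^2$.
\end{proof}

We also need the splitting formula of \cite[Section 2.1]{BSSZ} and \cite[Proposition 3.1]{CSS}. It expresses the product of $a_i\psi_i-a_j\psi_j$ with the double ramification cycle as a sum over stable graphs with two vertices. The vertices have genera $g_1,g_2$, carry sets of legs $I\ni i$ and $J\ni j$, and are joined by $p=g+1-g_1-g_2$ edges. Write $a_I=\sum_{k\in I}a_k$. The edges carry nonzero integers $k_1,\dots,k_p$ of equal sign with sum $a_I$, each vertex carries its double ramification cycle, and the coefficient is $\operatorname{sgn}(a_I)|k_1\cdots k_p|/p!$. Replacing $a$ by a large multiple turns the sum over the $k_l$ into an integral over the simplex $\{\sigma_l\geq0,\ \sum\sigma_l=1\}$. In top degree we obtain
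\begin{multline}\label{eq:split}
(a_i\psi_i-a_j\psi_j)\DR_g(a)\\
=\sum\frac{a_I^{2p-1}}{p!}\int\sigma_1\cdots\sigma_p\,\xi_*\bigl(\DR_{g_1}(a|_I,-a_I\sigma)\otimes\DR_{g_2}(a|_J,a_I\sigma)\bigr)\,d\sigma .
\end{multline}

\section{Main results}\label{sec:results}

\subsection{A family of tautological classes}

For a polynomial $F$ on the hyperplane $\sum a_i=0$ and Laurent series $f_i\in\CC((y))$, put
\[
F\langle f_1,\dots,f_n\rangle=\Res_{y=0}\bigl[F(\partial_{y_1},\dots,\partial_{y_n})f_1(y_1)\cdots f_n(y_n)\bigr]_{y_i=y}\,dy .
\]
This is well defined because derivatives have no residue. Throughout, we fix
\[
t=\sqrt{1+2y},\qquad\phi=1/t,
\]
so that $\phi\,dy=dt$. Primes denote the derivative $d/dy=t^{-1}d/dt$. For a function $U$ holomorphic near $y=0$, put $T(z)=\phi U+(1-\phi)z$. For $n\geq1$, define
\begin{equation}\label{eq:Omega}
\Omega_U(f_1,\dots,f_n)=\sum_{k\geq0}\frac1{k!}\,\Pi_*\,\DR_g\bigl\langle f_1,\dots,f_n,T(\psi_{n+1}),\dots,T(\psi_{n+k})\bigr\rangle,
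\end{equation}
where $\Pi\colon\oM_{g,n+k}\to\oMgn$ forgets the $k$ {\it auxiliary} points. In the part $\Omega_U^e$ of codimension $e$, exactly $g-e$ auxiliary points carry $\phi U$. The sum is finite because $1-\phi$ vanishes at $y=0$. Note that $\Omega^e_U=0$ for $e>g$, and that $\Omega_U^g$ does not depend on $U$.

\begin{lemma}\label{lem:local}
\begin{enumerate}[label=(\alph*)]
\item The class $\Omega_U^e(f_1,\dots,f_n)$ is the residue of a universal class-valued polynomial in $\phi^{\pm1},U,f_i$ and their derivatives. Each monomial contains $2g$ derivatives, is linear in each $f_i$, and has degree $g-e$ in $U$ and degree $2-2g-n$ in $\phi$.
\item The class $\Omega_U$ is unchanged when an affine function of $y$ is added to $U$. If $\pi$ forgets the last point, then
\begin{equation}\label{eq:push}
\pi_*\Omega_U(f,\phi)=0,\qquad\pi_*\Omega^e_U(f,\phi U)=(g-e+1)\,\Omega_U^{e-1}(f).
\end{equation}
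\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $\DR_g$ as a polynomial in all weights but $a_1$. Suppose that $l$ of the points carrying $(1-\phi)\psi$ are differentiated. The others have weight zero. By the dilaton equation, summing over them multiplies the term by $\phi^{2-2g-n-(g-e)-l}$.

(b) The derivative of $\Omega_U(f)$ with respect to $U$ in the direction $v$ is $\pi_*\Omega_U(f,\phi v)$. The second formula thus follows from homogeneity, and it remains to show that this derivative vanishes for $v\in\{1,y\}$. In $\pi_*\Omega_U(f,v)$, first forget the point $\bullet$ carrying $v$. At the auxiliary points write $\psi_j=\pi^*\psi_j+\delta_{j\bullet}$, where the divisors $\delta_{j\bullet}$ are disjoint. The term with no $\delta_{j\bullet}$ vanishes by Lemma~\ref{lem:div}, and the others sum to $\pi_*\Omega_U(f,(1-\phi)v)$. Hence $\pi_*\Omega_U(f,\phi v)=0$.
\end{proof}

\subsection{Graph contributions}

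Suppose that $U''(0)\neq0$. For $y_0$ near $0$, define a local coordinate $\zeta=y-y_0+\cdots$ by
\[
U(y)-U(y_0)-U'(y_0)(y-y_0)=\tfrac12U''(y_0)\zeta^2 .
\]
If $f\,dy=\sum_jc_j\zeta^jd\zeta$, put
\[
\bigl(N_U(z)f\bigr)(y_0)=\sum_{k\geq0}(2k-1)!!\,c_{2k}\,\bigl(z/U''(y_0)\bigr)^k .
\]
Then $N_U(z)=1+O(z)$ is a series of differential operators. Its $z^k$-coefficient, and that of its inverse, is $(U'')^{-k}$ times a polynomial of weight $2k$ in $d/dy$ (of weight $1$) and the ratios $U^{(j+2)}/U''$ (of weight $j$).

\begin{proposition}\label{prop:graph}
Suppose that $N_U(z)\phi=\phi$. Then, in every codimension $e\leq g$:
\begin{enumerate}[label=(\alph*)]
\item the class $\Omega_U(f_1,\dots,f_n)$ is $\kappa$-free, and
\[
\Omega_U(f_1,\dots,f_n)\equiv\Res\,(U'')^g\,\phi^{2-2g-n}\prod_i\bigl(N_U(\psi_i)f_i\bigr)\,dy;
\]
\item if $N_U(z)^{-1}=\sum_jM_jz^j$, then $\sum_j\psi_1^j\,\Omega_U(M_jf_1,f_2,\dots,f_n)$ is $\psi_1$-free.
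\end{enumerate}
\end{proposition}

\begin{proof}
By homogeneity and Lemma~\ref{lem:local}(b), we may assume that $U=y^2/2+O(y^3)$. Let $\epsilon$ be a formal parameter, and put $\mu=1+\epsilon$ and $V=\mu U-y^2/2$. Define $\widetilde\Omega$ by \eqref{eq:Omega}, with $D$ in place of $\DR_g$ and with $T=\phi V+(1-\phi)z$. Give $y$ and $\epsilon$ order $1$, and $z$ order $2$. Then $T$ has order at least $3$, while $D^d$ contains $2d$ derivatives, so the graph sum for $\widetilde\Omega$ converges over $\CC[[\epsilon]]$.

Since $D^d=0$ for $d>g$, the class $\widetilde\Omega^e$ is a polynomial in $\mu$ whose $\mu^{g-e}$-coefficient is $\Omega_U^e$. Moreover, $N_{\mu U}(z)=N_U(z/\mu)$. It therefore suffices to prove (a) and (b) for $\widetilde\Omega$, with $\mu U''$ and $N_{\mu U}$ in place of $U''$ and $N_U$. We do this by a genus-zero summation in the manner of Givental \cite{Giv}.

A {\it tail} is a leg, or a tree of rational vertices attached by one edge, that contains at most one of the first $n$ legs. The map $\Pi$ contracts all tails. Let $\cT(z)$ be the sum of the contributions of all tails with only auxiliary legs, where $z$ is the $\psi$-class at the point of attachment. The rest of the graph sees only the total weight of a tail, so $\cT$ is a function of a single variable $y$. With $H=e^{z\partial_y^2/2}$, it is determined order by order by
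\begin{equation}\label{eq:tails}
\cT(z)=HT(z)+\sum_{k\geq2}\frac1{k!}\int_{\oM_{0,k+1}}\frac{1-He^{\psi_0\partial_y^2/2}}{z+\psi_0}\prod_{j=1}^k\cT(\psi_j).
\end{equation}
Expand $1/(z+\psi_0)$ in powers of $1/z$, and put
\[
J=\cT(z)-z-\sum_{k\geq2}\frac1{k!}\int_{\oM_{0,k+1}}\frac{\prod_j\cT(\psi_j)}{z+\psi_0}.
\]
Applying $H^{-1}$ to \eqref{eq:tails}, both sides of which are power series in $z$, shows that it is equivalent to
\begin{equation}\label{eq:J}
H^{-1}J=T-z+O(1/z).
\end{equation}

The operator $H$ is formal convolution with a Gaussian of variance $z$. Laplace's method therefore gives, for a power series $f$,
\begin{equation}\label{eq:laplace}
H\bigl(e^{-V/z}f\bigr)=e^{-\tau/z}\widehat f,\qquad\widehat f(x)=\bigl((\mu U'')^{-1/2}N_{\mu U}(z)f\bigr)(y_0).
\end{equation}
Here $y_0$ is the critical point of $V(y)+(y-x)^2/2$, so that $x=\mu U'(y_0)$, and $\tau(x)$ is the critical value. By hypothesis, $\rho=\widehat\phi$ does not depend on $z$. For
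\[
\cT=\rho\tau+(1-\rho)z,
\]
the string and dilaton equations give $J=-z\rho e^{-\tau/z}$. Then $H^{-1}J=-z\phi e^{-V/z}$, so \eqref{eq:J} holds and this $\cT$ is the solution of \eqref{eq:tails}.

The sum $\cF_i(z)$ of the tails containing the leg $i$ is the derivative of $\cT$ with respect to $T$ in the direction $f_i$. By the same two equations, the corresponding derivative of $J$ is $e^{-\tau/z}[e^{\tau/z}\cF_i]_+$, where $[\ ]_+$ keeps the nonnegative powers of $z$. The derivative of \eqref{eq:J} determines $\cF_i$, and comparison with \eqref{eq:laplace} gives
\[
[e^{\tau/z}\cF_i]_+=\widehat f_i .
\]
In each order and each power of $z$, both sides are differential operators applied to $f_i$, so the identity extends from power series to Laurent series.

Now group the graphs by their stabilization under $\Pi$. Apart from maximal tails, the contracted vertices subdivide edges, and they are integrated out. Consider a surviving vertex $v$ whose surviving half-edges carry series $G_h(\psi_h)$. Since $\cT$ is linear in $z$, the dilaton and string equations show that the sum over the auxiliary tails at $v$ pushes forward to
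\[
\rho^{2-2g(v)-n(v)}\prod_h[e^{\tau/z}G_h]_+\big|_{z=\psi_h}.
\]
Thus no $\kappa$-class appears, and $\psi_i$ enters only through $\widehat f_i$ at $z=\psi_i$. This proves (b). The graph without edges contributes $\Res\rho^{2-2g-n}\prod_i\widehat f_i\,dx$, and the substitution $x=\mu U'(y)$ gives (a).
\end{proof}

The hypothesis holds for two conics in the $(y,U)$-plane. Write $(b)_k=b(b-1)\cdots(b-k+1)$ and $t=\sinh\vartheta$.

\begin{lemma}\label{lem:conics}
The functions $U=t$ and $U=S:=t\sqrt{1+t^2}$ satisfy $U''=-U^{-3}$ and $N_U(z)\phi=\phi$. More precisely,
\[
N_t(z)\,t^{b-1}=t^{b-1}\sum_{k\geq0}\frac{(b)_{2k}}{2^kk!}\Bigl(-\frac zt\Bigr)^k,
\]
and $N_S(z)f=B_m(-Sz)f$ for the following pairs $(f,m)$:
\[
(\phi,1),\qquad\bigl((1+t^2)^{-1/2},1\bigr),\qquad(1,2),\qquad(1+2t^2,4).
\]
\end{lemma}

\begin{proof}
The formula for $U''$ is immediate. For $U=t$ we have $\zeta=t_0(t-t_0)$, and the claim follows by expanding $t^b\,dt$.

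Next, $S=\frac12\sinh2\vartheta$ and $y=\frac14\cosh2\vartheta-\frac34$, so $dy=S\,d\vartheta$. A combination of $1$, $y$ and $S$ that vanishes to second order at $\vartheta_0$ is a multiple of $\sinh^2\alpha$, where $\alpha=\vartheta-\vartheta_0$. Hence $\zeta=S(y_0)\sinh\alpha$. In each of the four cases $f\,dy=dG$ with $G$ a combination of $e^{\pm m\vartheta}$. The part of $G$ that is odd in $\alpha$ is $f(y_0)S(y_0)$ times
\[
\frac{\sinh m\alpha}m=\sum_{k\geq0}\frac{\sinh^{2k+1}\alpha}{(2k+1)!}\prod_{i=1}^k\bigl(m^2-(2i-1)^2\bigr).
\]
This gives the formula for $N_S$. Finally, $B_1=1$.
\end{proof}

\subsection{A recursion}

On $\oM_{g,n+1}$ we now label the markings $0,\dots,n$. Integrating by parts, we can write
\[
\Omega^e_U(f_0,\dots,f_n)=\Res\,f_0\,\omega_U^e(f_1,\dots,f_n)\,dy
\]
for a unique class-valued polydifferential operator $\omega^e_U$. We omit the subscript $U$ when $U=t$. For $b=(b_1,\dots,b_n)$ and $|b|=\sum b_i$, Lemma~\ref{lem:local}(a) shows that
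\[
\omega^e(t^{b_1-1},\dots,t^{b_n-1})=A^e(b)\,t^{|b|-g-e-1}
\]
for a polynomial $A^e(b)$ with coefficients in $R^e(\oM_{g,n+1})$. Let $W^e_g$ be the span of these coefficients, which is also the span of the values of $\Omega^e$, and let $W_g=\sum_eW_g^e$. The number of markings will be clear from the context. By Proposition~\ref{prop:graph} and Lemma~\ref{lem:conics}, we have $W_g\subseteq R_0$ and
\begin{equation}\label{eq:lead}
A^e(b)\equiv L^e(b):=(-1)^{g+e}\sum_{k_0+\dots+k_n=e}\ \prod_{i=0}^n\frac{(b_i)_{2k_i}}{2^{k_i}k_i!}\psi_i^{k_i},\qquad b_0:=g+e-|b|.
\end{equation}

To use the hyperbola, we integrate over the line $\Lambda=\RR+\sqrt{-1}/2$ in the $t$-plane. All coefficients of our operators lie in $\CC[t^{\pm1},(1+t^2)^{\pm1/2}]$, so identities among them near $t=1$ persist on $\Lambda$. At either end of $\Lambda$, each derivative $d/dy$ lowers the order of growth in $t$ by at least two. In particular, the $z^j$-coefficients of $N_S(z)^{\pm1}$ raise it by at most $2j$. If this count bounds every term of an integrand by $O(t^{-2})\,dt$, then integration by parts produces no boundary terms.

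\begin{lemma}\label{lem:top}
All elements of $W^g_g$ are $\psi_0$-free.
\end{lemma}

\begin{proof}
Take $f_i=t^{b_i-1}$ for integers $b_i$ with $|b|<2g$. By Proposition~\ref{prop:graph}(b) for $U=S$, the function
\[
\sum_j\psi_0^j\,M_j^*\,\omega_S^{g-j}(f_1,\dots,f_n)
\]
takes $\psi_0$-free values, where $M_j^*$ is the formal adjoint. Multiply it by $h\,dy$, where $h=(1+t^2)^{-1/2}$, and integrate over $\Lambda$.

At each end of $\Lambda$, the function $S$ differs from an affine function of $y$ by $O(t^{-2})$. Lemma~\ref{lem:local} therefore gives $\omega_S^{g-j}=O(t^{|b|-2g-1-2j})$, so every term of the integrand is $O(t^{|b|-2g-1})\,dt$. We may thus integrate by parts, and $M_jh=0$ for $j>0$ by Lemma~\ref{lem:conics}. Since $\omega_S^g=\omega^g$, the class
\[
A^g(b)\int_\Lambda t^{|b|-2g}(1+t^2)^{-1/2}\,dt
\]
is $\psi_0$-free. Wrapping $\Lambda$ around the branch cut above it shows that the integral is a nonzero multiple of $\int_1^\infty s^{|b|-2g}(s^2-1)^{-1/2}ds>0$. The chosen vectors $b$ are Zariski dense, and the lemma follows.
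\end{proof}

We next transfer \eqref{eq:split} to $\Omega$. From here on, we display only those arguments of $\Omega$ that have been changed.

\begin{lemma}\label{lem:split}
For distinct markings $i$ and $j$,
\begin{multline*}
\psi_i\,\Omega(f_i')-\Omega(f_i/t)-\psi_j\,\Omega(f_j')+\Omega(f_j/t)\\
=\sum\frac1{p!}\int\sigma_1\cdots\sigma_p\,\Res\,\xi_*\bigl(X^{(2p-1)}\otimes Y\bigr)\,dy\,d\sigma,
\end{multline*}
summed over the stable graphs of \eqref{eq:split}. Here $X$ and $Y$ are Laurent series, polynomial in $\sigma$, with coefficients in $W_{g_1}$ and $W_{g_2}$. For $p=1$ they are $\omega(f|_I)$ and $\omega(f|_J)$, with the node as the marking $0$.
\end{lemma}

\begin{proof}
Insert the $f_k$ and the auxiliary points into \eqref{eq:split}, and push forward. A rational tail that carries only the marking $i$ and auxiliary points is contracted. For dimension reasons exactly one of its points carries $\phi U=1$, so summing over all such tails multiplies the argument at $i$ by $\sum_l(1-\phi)^l=t$.

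These tails occur twice. They make up the difference $\psi_i-\Pi^*\psi_i$, which adds $\Omega(tf_i')$ to the left side. They also occur on the right side, where they give $\Omega((tf_i)')$. Since $t'=1/t$, the net effect is the term $-\Omega(f_i/t)$. The marking $j$ is treated in the same way.

All other graphs remain stable. For them, $X$ is obtained from $\DR_{g_1}(a|_I,-a_I\sigma)$ by making the insertions and pushing forward without taking the residue, and similarly for $Y$. For $h\in\CC((y))$, the class $\Res hX\,dy$ is the value of $\Omega$ on $f|_I$ and on the function $h(\sigma_1y_1+\dots+\sigma_py_p)$ of the variables at the nodes. This function may be replaced by its Taylor polynomial of order $2g$ along the diagonal, which is a finite sum of products. Hence $\Res hX\,dy\in W_{g_1}$, and likewise for $Y$.
\end{proof}

Let $\cE^e\subseteq R^e(\oM_{g,n+1})$ be the sum of the following spaces: the image of $W_{g-1}^{e-1}$ under the gluing of two markings other than $0$, and the spaces $\xi_*(W_{g_1}^{e_1}\otimes W_{g_2}^{e_2})$ for graphs as in \eqref{eq:split} with $0\in I$ and $g_1-e_1\leq g-e$. Write $1_i$ for the $i$th unit vector.

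\begin{lemma}\label{lem:rec}
For $1\leq e\leq g$,
\begin{equation}\label{eq:rec}
(g-e+1)(g+e-|b|)\,\psi_0A^{e-1}(b)+(2e-|b|)A^e(b)+\sum_{i=1}^nb_iA^e(b-1_i)\in\cE^e .
\end{equation}
The same combination of the $L^e$ vanishes as a polynomial in $\psi_0,\dots,\psi_n$.
\end{lemma}

\begin{proof}
Add a marking $\bullet$ with $f_\bullet=1=\phi U$. Apply Lemma~\ref{lem:split} to the markings $0$ and $\bullet$ in codimension $e+1$, and forget $\bullet$.

We have $\psi_0=\pi^*\psi_0+\delta_{0\bullet}$. Restricting $\Omega$ to $\delta_{0\bullet}$ replaces the two arguments by their product times $\sum_l(1-\phi)^l=t$. By \eqref{eq:push}, the left side therefore becomes
\[
(g-e+1)\,\psi_0\,\Omega^{e-1}(f_0')+\Omega^e(tf_0')-(g-e)\,\Omega^e(f_0/t).
\]
There are three cases on the right side. If the second vertex remains stable, then by \eqref{eq:push} it carries a class in $W_{g_2}^{e_2}$ with $e_2<g_2$. As $(g_1-e_1)+(g_2-e_2)=g-e+1$, the term lies in $\cE^e$. If the second vertex is rational, with two edges and the single leg $\bullet$, the term comes from $W^{e-1}_{g-1}$. If it is rational, with one edge and the legs $\bullet$ and $i$, then $Y=tf_i$ and the term is $-\Omega^e((tf_i)')$. Taking $f_i=t^{b_i-1}$ and moving all derivatives off $f_0$ gives \eqref{eq:rec}.

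For the last claim, use $b_i(b_i-1)_{2k_i}=(b_i-2k_i)(b_i)_{2k_i}$ and put $s=2e-|b|$, so that $g-e=b_0-s$. The vanishing of the coefficient of $\prod_i\psi_i^{k_i}$ then reduces to the identity
\[
s\,(b_0)_{2k_0}+(2k_0-s)(b_0+1)_{2k_0}=2k_0\,(b_0-s+1)(b_0)_{2k_0-1},
\]
whose right side is read as zero for $k_0=0$.
\end{proof}

\begin{proposition}\label{prop:free}
On $\oM_{g,n+1}$, all elements of $\psi_0^jW_g^e$ are $\psi_0$-free if $j=g-e$, or if $n\geq1$ and $j\geq g-e$.
\end{proposition}

\begin{proof}
We use induction on $j$, for all $g$, $n$ and $e\leq g$ at once. The case $j=0$ is Lemma~\ref{lem:top}. Let $j\geq1$. In every boundary term, the vertex containing the marking $0$ also contains a node, so the case $n\geq1$ of the inductive hypothesis applies to it.

If $e<g$, the first coefficient in \eqref{eq:rec} is a nonzero polynomial, so
\[
\psi_0^jW_g^e\subseteq\psi_0^{j-1}\bigl(W_g^{e+1}+\cE^{e+1}\bigr).
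\]
These classes are $\psi_0$-free by induction.

If $e=g$, then $n\geq1$. The classes $\Omega^g(f_0')$ span $W_g^g$, since they correspond to the polynomial $(2g+1-|b|)A^g(b)$. Lemma~\ref{lem:split} for the markings $0$ and $1$, in codimension $g+1$, gives
\[
\psi_0W_g^g\subseteq\psi_1W_g^g+\sum\xi_*\bigl(W_{g_1}^{g_1}\otimes W_{g_2}^{g_2}\bigr).
\]
Multiplying by $\psi_0^{j-1}$, we again conclude by induction.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:psi} and~\ref{thm:kappa}}

By \eqref{eq:lead}, the space $W_g^0$ contains $1$. Proposition~\ref{prop:free} thus shows that $\psi_0^d$ is $\psi_0$-free on $\oM_{g,n+1}$ if $d=g$, or if $n\geq1$ and $d\geq g$.

\begin{proof}[Proof of Theorem~\ref{thm:psi}]
In a $\psi_0$-free expression for $\psi_0^d$, the graph without edges contributes a polynomial of degree $d\geq g$ in $\psi_1,\dots,\psi_n$. It is zero if $n=0$. Otherwise it has a TRR on $\oMgn$ by \cite{CJWZ}, and the pullback of that TRR does not involve $\psi_0$.
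\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
If $d\geq g-1$, then $\kappa_d=\pi_*\psi_0^{d+1}$ is the pushforward of a $\psi_0$-free class, so it lies in $R_0$. A monomial of degree $\ell$ in these classes and the $\psi_i$ is therefore congruent to a $\psi$-polynomial of degree $\ell$, which has a TRR by \cite{CJWZ}.

Now let $d\leq g-2$, and suppose that $\kappa_d\in R_0$. Pulling back along a map that attaches a fixed curve, we may assume that $(g,n)=(d+2,1)$. Then $\kappa_d=c\psi_1^d$ on $\M_{g,1}$. Pairing with $\lambda_g\lambda_{g-1}\psi_1$ gives $c=2g-1$. Pairing with $\lambda_g\lambda_{g-1}\kappa_1$ gives
\[
c\,\langle d,2\rangle=\langle0,d+1,2\rangle-\langle0,d+2\rangle=\langle d,2\rangle+(2g-2)\langle d+1\rangle .
\]
Hence $\langle d,2\rangle=\langle d+1\rangle$. But by \eqref{eq:faber}, the ratio of these numbers is $(2g-1)(2d+1)/3>1$.

Finally, let $\alpha$ be a monomial of degree $\ell\leq n/2$ whose smallest $\kappa$-index is $d\leq g-2$. Write $\alpha/\kappa_d$ as a product of factors $\kappa_k$ and $\psi_i^k$, with distinct $i$. Form a chain of rational curves with one component for each factor, varying in $\oM_{0,k+3}$, and put the marking $i$ on the component of $\psi_i^k$. The chain has at most $2\ell$ special points other than its nodes. Use one of them to attach a fixed curve of genus $g-d-2$, which carries the remaining markings and a tail varying in $\oM_{d+2,1}$.

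Pull $\alpha$ back to this family and push it forward to $\oM_{d+2,1}$. In a nonzero term the tail receives one factor $\kappa_d$, and each component of the chain receives exactly one of the other factors. The result is a positive multiple of $\kappa_d$. As this operation preserves $R_0$, we conclude that $\alpha\notin R_0$.
\end{proof}

\begin{remark}
For $g\geq2$, pushing forward the relation for $\psi_1^g$ on $\oM_{g,1}$, and its product with $\psi_1$, gives TRRs for $\kappa_{g-1}$ and $\kappa_g$ on $\oM_g$.
\end{remark}

We need one more consequence of Proposition~\ref{prop:free}. For a set $J$ of at least two markings of $\oM_{h,n}$, let $[J]$ be the divisor on which $J$ lies on a rational tail, decorated by $\kappa_{h-2}$ on the vertex of genus $h$.

\begin{lemma}\label{lem:divisors}
For $h\geq3$ and $i\neq j$, the classes
\[
\kappa_{h-2}\psi_i-\sum_{J\ni i}[J]\qquad\text{and}\qquad\sum_{J\ni i,j}[J]
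\]
on $\oM_{h,n}$ are $\kappa$-free.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:split} to the markings $0$ and $i$ in codimension one, with $f_k=t^{b_k-1}$. Since $A^0=\pm1$, the part that is linear in $b$ shows that
\[
a_0\psi_0-a_i\psi_i-\sum a_I\,\xi_*(1)\in W_h^1,\qquad a=(-|b|,b_1,\dots,b_n),
\]
where the sum runs over the divisors separating $0\in I$ from $i$. Multiply by $\psi_0^{h-1}$ and forget the marking $0$. The result is $\kappa$-free by Proposition~\ref{prop:free}. By Theorem~\ref{thm:kappa}, we may discard $\kappa_{h-1}$ and all terms with $\kappa_{h-2}$ on a vertex of genus less than $h$. The choices $b=1_i$ and $b=1_j$ give the two claims.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $g\geq4$. Let $\pi\colon\oM_{g,3}\to\oM_{g,2}$ forget the marking $0$, and put
\[
\Xi=\pi_*\bigl(A^g(1,3)-A^g(3,1)\bigr)\in R^{g-1}(\oM_{g,2}).
\]
This class is antisymmetric in the two markings, and it is $\kappa$-free by Lemma~\ref{lem:top}. We compute it once using the hyperbola and once using the recursion.

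\begin{lemma}\label{lem:P}
The polynomial $P_g$ is congruent modulo $\bd$ to a multiple of $\Xi$.
\end{lemma}

\begin{proof}
By \eqref{eq:push} and Proposition~\ref{prop:graph}(a), for all Laurent series $f_1,f_2$ we have
\begin{align*}
\Res\,\phi S\,\pi_*\omega^g(f_1,f_2)\,dy&=\Omega_S^{g-1}(f_1,f_2)\\
&\equiv\Res\,(S'')^gt^{2g}\bigl[N_S(\psi_1)f_1\cdot N_S(\psi_2)f_2\bigr]_{g-1}\,dy,
\end{align*}
where the subscript selects the part of degree $g-1$. Hence the two bidifferential operators agree modulo $\bd$ once all derivatives are moved off $f_1$.

Evaluate them on $1\otimes(1+2t^2)-(1+2t^2)\otimes1$. Every term of the two integrands is $O(t^{5-2g})\,dt$. Since $g\geq4$, we may integrate by parts over $\Lambda$, and Lemma~\ref{lem:conics} gives
\[
2\,\Xi\int_\Lambda t^{4-2g}(1+t^2)^{1/2}\,dt\equiv-P_g\int_\Lambda(1+2t^2)(1+t^2)^{-g-1/2}\,dt .
\]
The contour of the last integral can be moved to $\RR$, so that integral is positive.
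\end{proof}

\begin{lemma}\label{lem:Z}
We have $\Xi\equiv\pi_*(\psi_0^{g-2}Z)$ for some class $Z\in\bd$ of codimension two.
\end{lemma}

\begin{proof}
Call a class on $\oM_{g,3}$ {\it negligible} if its pushforward lies in $\bd$. Multiply \eqref{eq:rec} by $\psi_0^{g-e}$. By Proposition~\ref{prop:free}, each boundary term becomes negligible unless its graph loses its only edge under $\pi$. In that case the marking $0$ and one other marking $i$ lie on a rational tail. Such terms are killed by $\psi_0$, so they matter only for $e=g$.

Let $s_i\colon\oM_{g,2}\to\oM_{g,3}$ attach this tail at the marking $0$ of the source. In the proof of Lemma~\ref{lem:rec}, the term for $i=1$ has $X=tf_0f_1$, so it equals $s_{1*}\Omega^{g-1}((tf_0f_1)',f_2)$. The two exceptional terms in \eqref{eq:rec} are therefore
\[
s_{1*}K(b_2)+s_{2*}K(b_1),\qquad K(m):=(2g-m)A^{g-1}(m)\in R^{g-1}(\oM_{g,2}).
\]
Define $G(0),\dots,G(4)$ recursively by $(2g-m)G(m)+mG(m-1)=K(m)$. Replacing $A^g(b)$ by $A^g(b)-s_{1*}G(b_2)-s_{2*}G(b_1)$ removes the exceptional terms. With $k=g-1-l$, formula \eqref{eq:lead} gives
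\[
K(2l+1)\equiv-(2k+1)!!\,(2l+1)!!\,\psi_0^k\psi_1^l\equiv\frac{2l+1}{2g-2l}\,K(2l)\qquad(l=0,1).
\]
It follows that $G(1)\equiv G(3)\equiv0$, so the replacement does not change $\Xi$ modulo $\bd$.

Now let $b_1,b_2\geq0$ be integers with $|b|\leq4$. For $e\geq3$ the coefficient $2e-|b|$ is nonzero, so we can solve \eqref{eq:rec} for $A^e(b)$. Doing so repeatedly expresses $A^g(1,3)-A^g(3,1)$, modulo negligible classes, as $\psi_0^{g-2}Z$ with $Z=\sum_bc_bA^2(b)$ for some constants $c_b$. The $L^e$ satisfy the same recursion exactly, so, as polynomials,
\[
\psi_0^{g-2}\sum_bc_bL^2(b)=L^g(1,3)-L^g(3,1).
\]
The right side is zero, because a nonzero term in \eqref{eq:lead} would need $k_0\leq g-2$ and $k_1+k_2\leq1$. Hence $Z\in\bd$.
\end{proof}

\begin{lemma}\label{lem:Xi}
The class $\Xi$ lies in $\bd$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Z}, $\Xi$ is congruent to a combination of basic boundary classes, each with a single factor $\kappa_{g-3}$ or $\kappa_{g-2}$ at some vertex $v$. Since $\Xi$ is antisymmetric, we may antisymmetrize this combination, and so discard all symmetric terms.

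If $g(v)=g$, then both markings lie on a rational tail and the term is symmetric. By Theorem~\ref{thm:kappa}, every other term lies in $\bd$ unless $g(v)=g-1$ and the factor is $\kappa_{g-3}$. Such a term has either two edges, or one edge and one $\psi$-class. The $\psi$-class can be traded for a second edge: at $v$ we use the first relation of Lemma~\ref{lem:divisors}, and at a vertex of genus one it is a combination of boundary divisors.

There remain the graphs with two edges in which the markings lie on different vertices. In each of them, one marking lies on a rational vertex $v'$ adjacent to $v$, and there are four types:
\begin{enumerate}[label=(\roman*)]
\item $v'$ also meets a vertex of genus one, which carries the other marking;
\item $v'$ also meets a vertex of genus one, and $v$ carries the other marking;
\item $v'$ is joined to $v$ by two edges;
\item $v'$ carries a loop.
\end{enumerate}
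Apply the second relation of Lemma~\ref{lem:divisors} to a marking and a node at the vertex of genus $g-1$ of a boundary divisor. Modulo $\bd$ and symmetric terms, the separating divisors give $\text{(i)}=0$ and $\text{(ii)}=0$, and the nonseparating divisor gives $\text{(iii)}+\text{(iv)}=0$. Let $\Delta_i=\xi_{\Gamma*}(1)$ for the graph of type (iv) with the marking $i$ on $v'$. We conclude that
\[
\Xi\equiv c\,\kappa_{g-3}(\Delta_1-\Delta_2)
\]
for some constant $c$. In particular, the right side is $\kappa$-free.

Pull it back to $\oM_{g-1,2}\times\oM_{1,2}$, with the marking $1$ on the second factor, and push it forward to $\oM_{g-1,2}$. This operation preserves $R_0$. Modulo $R_0$, the result is $c\,\kappa_{g-3}$ times the degree of $\Delta_1-\Delta_2$ on a general fiber $\{C\}\times\oM_{1,2}$. This fiber does not meet $\Delta_2$, and by the self-intersection formula $\Delta_1$ has degree $-\int_{\oM_{0,4}}\psi=-1$ on it. Thus $c\,\kappa_{g-3}$ is $\kappa$-free on $\oM_{g-1,2}$, and Theorem~\ref{thm:kappa} forces $c=0$.
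\end{proof}

It remains to bound the degree of a TRR from below.

\begin{proposition}\label{prop:lower}
Let $P$ be a nonzero homogeneous $\psi$-polynomial of degree $d$ with a TRR on $\oMgn$. If $n=2$, then $3d>2g$. For any $n$, every monomial $\prod_i\psi_i^{k_i}$ occurring in $P$ satisfies $\sum_i\lceil3k_i/2\rceil>g$.
\end{proposition}

\begin{proof}
Clearly $d\geq1$. Let $n=2$ and $c=g-d$, and suppose that $d\leq2c$. We show that $P=0$, assuming only that $P$ is numerically equivalent to an element of $\bd$. Then $\lambda_g\lambda_{g-1}P$ is numerically a multiple of $\lambda_g\lambda_{g-1}s_*\psi^{d-1}$, where $s\colon\oM_{g,1}\to\oM_{g,2}$ is the section. Pairing with $s_*\psi^{c-1}$, which is killed by $\psi_1$ and $\psi_2$, shows that the multiple is zero.

Write $P=\sum_kp_k(2k-1)!!\,(2d-2k-1)!!\,\psi_1^k\psi_2^{d-k}$, and pair $\lambda_g\lambda_{g-1}P$ with $\psi_i^j\kappa_{c-j}$ for $i=1,2$ and $0\leq j\leq c$, where $\kappa_0=2g$. By \eqref{eq:faber}, we get $\sum_kp_k\varphi(k)=0$ for
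\[
\varphi(k)=\prod_{l=1}^j(2k+2l-1)^{-1}\qquad\text{and}\qquad\varphi(k)=\prod_{l=1}^j(2d-2k+2l-1)^{-1}.
\]
These $2c+1$ rational functions are linearly independent. They therefore span all quotients of polynomials of degree at most $2c$ by their common denominator, which has no integer zeros. Since $d\leq2c$, all the $p_k$ vanish.

In particular, for $k\geq1$ and $h=\lceil3k/2\rceil$, there is a class $\beta_k$ of dimension $k$ on $\oM_{h,2}$ that pairs to $1$ with $\psi_1^k$, and to zero with $\bd$ and with all other $\psi$-monomials. Now let $n$ be arbitrary; by pullback we may assume that $n\geq3$. Suppose that $\sum_i\lceil3k_i/2\rceil\leq g$. Attach the classes $\beta_{k_i}$ with $k_i>0$, at their second markings, to a fixed smooth curve that carries the remaining genus and markings. The resulting class on $\oMgn$ pairs to zero with $\bd$, and its pairing with $P$ is the coefficient of $\prod_i\psi_i^{k_i}$. That coefficient is therefore zero.
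\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g\geq4$. Lemmas~\ref{lem:P} and~\ref{lem:Xi} give a TRR for $P_g$ on $\oM_{g,2}$, and it pulls back to $\oMgn$ for all $n\geq2$. The $z^k$-coefficients of $B_4$ and $B_2$ are nonzero and have ratio $(3+2k)/(3-2k)$, which differs from $1$ for $k\geq1$. Hence $\psi_1^{g-1}$ occurs in $P_g$.

For $n\leq1$ there is no TRR of degree less than $g$, because $\psi_1^{g-1}\neq0$ on $\M_{g,1}$. For $g\leq3$, Proposition~\ref{prop:lower} leaves only the case in which $g=3$ and $P$ is a combination of the $\psi_i\psi_j$ with $i\neq j$. Say that $\psi_1\psi_2$ occurs. Pull back to $\oM_{3,3}$, by a forgetful map or by attaching a fixed rational tail at the third marking. We obtain a TRR for a polynomial that contains $\psi_1\psi_2$, and it again contains no squares by Proposition~\ref{prop:lower}. The three classes $\lambda_3\lambda_2\psi_i\psi_j$ with $i\neq j$ vanish on the boundary of $\oM_{3,3}$. By \eqref{eq:faber}, their pairings with the three monomials $\psi_i\psi_j$ form, up to a scalar, the matrix with $1$ on the diagonal and $3$ elsewhere. This matrix is invertible, which is a contradiction.
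\end{proof}

\end{document}
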